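# Separating bijections of generalized Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung proved that a linear bijection $T$ between generalized Lipschitz spaces is a weighted composition operator if both $T$ and $T^{-1}$ preserve disjointness. We remove the hypothesis on $T^{-1}$. For real-valued functions this needs no further assumption on the spaces or on $T$. For functions with values in arbitrary Banach spaces it suffices, for example, that the target metric space be separable. For finite-dimensional values, the underlying map is a finite covering. A counterexample shows that the hypothesis on $T^{-1}$ cannot be removed in complete generality.

## 1. Introduction

### Setting

We work in the setting of [L]. The metric spaces $X,Y$ are nonempty and complete, and $E,F$ are nonzero Banach spaces over $\mathbb K=\mathbb R$ or $\mathbb C$. For $f:X\to E$ put
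$$C(f)=\{x:f(x)\ne0\},\qquad \omega_f(t)=\sup\{\|f(x)-f(x')\|:d(x,x')\le t\}.$$
A *modulus function* is a nondecreasing $\sigma:[0,\infty)\to[0,\infty]$ with $\sigma(0)=0$ that is continuous at $0$. A *modulus set* is a nonempty set $\Sigma$ of modulus functions such that:

- **(MS1)** if $\sigma_1,\sigma_2\in\Sigma$, then $\sigma_1+\sigma_2\le K\sigma$ for some $\sigma\in\Sigma$ and $K<\infty$;
- **(MS2)** if $\sigma_n\in\Sigma$ and $(c_n)$ is nonnegative and summable, then $\sum c_n(\sigma_n\wedge1)\le K\sigma$ for some $\sigma\in\Sigma$ and $K<\infty$.

The space $\operatorname{Lip}_\Sigma(X,E)$ consists of all $f$ with $\omega_f\le K\sigma$ for some $\sigma\in\Sigma$ and $K<\infty$. Examples are the spaces of Lipschitz, Hölder, little Lipschitz, little Hölder and uniformly continuous functions, and their bounded versions.

As in [L], all spaces are assumed *Lipschitz normal*: for any two sets at positive distance, some $[0,1]$-valued member of $\operatorname{Lip}_\Sigma(X,\mathbb R)$ is $0$ on one and $1$ on the other. Throughout,
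$$A=\operatorname{Lip}_\Sigma(X,E),\qquad A_0=\operatorname{Lip}_\Sigma(X,\mathbb R),\qquad B=\operatorname{Lip}_{\Sigma'}(Y,F).$$

Call $f,g$ *disjoint*, written $f\perp g$, if $C(f)\cap C(g)=\emptyset$. A linear map $T$ is *separating* if $f\perp g$ implies $Tf\perp Tg$. It is *biseparating* if it is bijective and both $T$ and $T^{-1}$ are separating. No continuity is assumed. We call $T:A\to B$ a *weighted composition* if there are a continuous map $\pi:Y\to X$ and linear maps $S_y:E\to F$ with
$$Tf(y)=S_y\big(f(\pi(y))\big)\qquad(f\in A,\ y\in Y).\tag{1}$$

### Previous results

The main theorem of Leung [L] says that a biseparating map $A\to B$ has the form (1), with $\pi$ a homeomorphism and every $S_y$ bijective. Araujo and Dubarbie [AD] had treated bounded Lipschitz functions. Feng and Leung [FL] later obtained nonlinear versions for Lipschitz and uniformly continuous functions. These theorems all impose a hypothesis on both $T$ and $T^{-1}$.

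A separating bijection is known to be biseparating in the following situations.

- Between scalar $C(K)$ spaces with $K$ compact (Jarosz [J]), and between Banach lattices (Huijsmans–de Pagter [HP], Koldunov [K]). Abramovich and Kitover [AK1, AK2] give extensions and counterexamples for general vector lattices.
- Between scalar Lipschitz spaces when $Y$ is compact [AD].
- Between spaces of absolutely continuous functions on compact subsets of the line, with values of equal finite dimension (Dubarbie [D]).
- On scalar spaces of Lipschitz, little Lipschitz or uniformly continuous functions, subject to topological conditions on the range space (Leung, Li and Wang [LLW]).

The Banach lattice theorem does not extend to Lipschitz domains. The map $f\mapsto(f(0),f')$ is a separating bijection of $\operatorname{Lip}[0,1]$ onto the Banach lattice $\mathbb R\oplus L^\infty[0,1]$, and its inverse is not separating.

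### New results

Say that $A$ *has little bumps* if each nonempty open subset of $X$ contains $C(u)$ for some nonzero $u\in A_0$ with $\omega_u(t)=o(\sigma(t))$ as $t\to0$, for some $\sigma\in\Sigma$ that is positive on $(0,\infty)$. This holds whenever some $\sigma\in\Sigma$ has $\sigma(t)/t\to\infty$, since $u$ can then be a Lipschitz bump. In particular it holds for Hölder and little Hölder functions of order less than $1$, and for uniformly continuous functions.

Say that $B$ *has a growth bound* if there is $w:Y\to(0,\infty)$ with $\sup_y\|g(y)\|/w(y)<\infty$ for each $g\in B$. This holds for Lipschitz and Hölder spaces, big or little, and for every space of bounded functions.

**Theorem A.** *A separating bijection $T:A\to B$ is a weighted composition in each of the following cases:*

- *(a) $T^{-1}$ is separating;*
- *(b) $Y$ is separable;*
- *(c) $A$ has little bumps and $B$ has a growth bound;*
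- *(d) $\mathbb K=\mathbb R$ and $E=\mathbb R$.*

*In cases (a) and (d), $\pi$ is a homeomorphism and every $S_y$ is bijective.*

**Theorem B.** *Let $\dim E<\infty$ and let $T:A\to B$ be a bijective weighted composition. Then $m=\dim E/\dim F$ is a positive integer and $\pi$ is an $m$-sheeted covering of $X$. For each $x$, the map $(S_y)_{y\in\pi^{-1}(x)}:E\to F^m$ is an isomorphism. The operator $T$ is biseparating if and only if $m=1$.*

Nontrivial coverings occur. On the unit circle $\mathbb T$, the formula $Tf(z)=\sum_{j=1}^mz^jf_j(z^m)$ defines a separating bijection $\operatorname{Lip}(\mathbb T,\mathbb C^m)\to\operatorname{Lip}(\mathbb T,\mathbb C)$.

Theorems A and B immediately give the following.

**Corollary C.** *For arbitrary complete metric spaces $X,Y$, every separating bijection $\operatorname{Lip}_\Sigma(X,\mathbb R)\to\operatorname{Lip}_{\Sigma'}(Y,\mathbb R)$ is biseparating. Under (b) or (c), the same holds for real or complex $E,F$ with $\dim E=\dim F<\infty$.*

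**Theorem D.** *Let $E$ be the real space $\ell^\infty(\Lambda)$ with $|\Lambda|=2^{\aleph_0}$, and let $Y$ be the set $[0,1]$ with the discrete metric. There is a bounded separating bijection $\operatorname{Lip}([0,1],E)\to\operatorname{Lip}(Y,E)$ that has the form (1) at no point of $Y$.*

Case (a) is Leung's theorem, which we recover along the way. I quote [LLW] as summarized in its abstract. Scalar instances of (b) and (c) may overlap with it, and I claim no novelty for those. The new results are the unrestricted case (d), the vector-valued cases (b) and (c), and Theorems B and D. I do not settle whether (d) extends to complex scalars, or to all finite-dimensional $E$, when neither (b) nor (c) holds.

## 2. Tools

We use three elementary facts.

**(T1)** By (MS1), a Lipschitz function of finitely many $\operatorname{Lip}_\Sigma$ functions is in $\operatorname{Lip}_\Sigma$. So $A_0$ is a vector lattice containing the constants, and $\|f(\cdot)\|\in A_0$ for $f\in A$. We will apply this to the radial truncation $\rho(s,e)=\min(1,s/\|e\|)e$, with $\rho(s,0)=0$, which is Lipschitz on $[0,\infty)\times E$.

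**(T2)** Call $f$ *regular on* $O\subset X$ if it is bounded on $O$ and $\omega_{f|O}\le K\sigma$ for some $K<\infty$ and $\sigma\in\Sigma$. If $f$ is regular on $O$ and $a\in A_0$ is bounded with $C(a)\subset O$, then $af$, extended by zero, is in $\operatorname{Lip}_\Sigma$. By normality, every neighbourhood $O$ of a point $x$ admits a *cutoff*: a function $a\in A_0$ with $0\le a\le1$, $a=1$ near $x$ and $C(a)\subset O$.

**(T3)** If the $h_i$ are pairwise disjoint and $\omega_{h_i}\le\sigma$, then $\omega_{\sum h_i}\le2\sigma$. Indeed, at most two terms contribute at any pair of points.

The next lemma is a variant of the bump construction in [L]. A sequence is *separated* if $\inf_{n\ne m}d(x_n,x_m)>0$.

**Lemma 1.** *Let $f\in A$ and $x_n\in C(f)$. Suppose that $(x_n)$ is separated or that $f(x_n)\to0$. Then some $g\in A$ equals $f$ near $x_n$ for infinitely many $n$, and vanishes near $x_n$ for infinitely many $n$.*

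*Proof.* Suppose first that $(x_n)$ is separated and $\sup\|f(x_n)\|<M<\infty$. By normality there is a bounded $a\in A_0$ equal to $1$ near the even terms and $0$ near the odd terms. Take $g=a\,\rho(M,f)$.

In the remaining cases, pass to a subsequence for which the numbers $s_n=\log\|f(x_n)\|$ are at mutual distance at least $3$. Choose a $1$-Lipschitz $\alpha:\mathbb R\to[0,1]$ equal to $1$ near each $s_{2n}$ and $0$ near each $s_{2n+1}$. Put $\Psi(e)=\alpha(\log\|e\|)e$ and $\Psi(0)=0$. For $0<\|e'\|\le\|e\|$,
$$\|\Psi(e)-\Psi(e')\|\le\|e-e'\|+\|e'\|\log\frac{\|e\|}{\|e'\|}\le2\|e-e'\|.$$
So $\Psi$ is Lipschitz, and $g=\Psi\circ f$ works. ∎

Until Section 7, $T:A\to B$ is a separating bijection.

**Lemma 2.** *For each $y\in Y$ there is an ultrafilter $\mathcal U_y$ on $X$ that contains $C(f)$ whenever $Tf(y)\neq0$.*

*Proof.* Let $N$ be the set of nonnegative $u\in A_0$ such that $Tf(y)=0$ whenever $f\in A$ and $\|f(\cdot)\|\le u$. It contains $0$. It is closed under addition: if $\|f(\cdot)\|\le u+v$, then $\rho(u,f)$ is dominated by $u$ and $f-\rho(u,f)$ by $v$.

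Suppose $u,v\ge0$ and $u\wedge v\in N$. The functions $u-u\wedge v$ and $v-u\wedge v$ are disjoint, so one of them lies in $N$ because $T$ is separating. Hence $u\in N$ or $v\in N$.

Consequently, if $Tf_i(y)\ne0$ for $i=1,\dots,n$, then $\min_i\|f_i(\cdot)\|\notin N$, and so $\bigcap_i C(f_i)\neq\emptyset$. The sets in question thus have the finite intersection property. ∎

Fix these ultrafilters. A statement holds *along $y$* if it holds on a set in $\mathcal U_y$. Thus
$$f=g\text{ along }y\quad\Longrightarrow\quad Tf(y)=Tg(y).\tag{2}$$
For $u\in A_0$, write $u^*(y)=\lim_{\mathcal U_y}u\in[-\infty,\infty]$.

## 3. A criterion

A *defect* of $T$ is a pair $(k,U)$, where $k\in A$ and $U\subset C(k)$ is nonempty and open, such that
$$Th\perp Tk\quad\text{for every }h\in A\text{ with }C(h)\subset U.$$
Absence of defects is closely related to condition $(\beta)$ of [AK3] for $T^{-1}$.

**Proposition 3.** *If $T$ has no defect, then $T$ is a weighted composition.*

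*Proof.* Fix $y\in Y$ and any $f\in A$ with $Tf(y)\ne0$. Such an $f$ exists because $T$ is onto. Choose nonzero $k_n\in A$ with
$$C(Tk_n)\subset C(Tf)\cap\{z:d(z,y)<1/n\}.$$
Since $T$ is separating, $k_n$ and $f$ are not disjoint. Pick $x_n\in C(k_n)\cap C(f)$. We claim:

$(*)$ *If $g\in A$ vanishes near $x_n$ for infinitely many $n$, then $Tg(y)=0$.*

For such an $n$, the function $g$ vanishes on a nonempty open $U\subset C(k_n)$. As $(k_n,U)$ is not a defect, there are $h$ with $C(h)\subset U$ and a point $y_n\in C(Th)\cap C(Tk_n)$. Since $g\perp h$, we have $Tg(y_n)=0$. These points tend to $y$, which proves $(*)$.

No subsequence of $(x_n)$ satisfies the hypothesis of Lemma 1. Otherwise $(*)$ would apply to both $g$ and $f-g$, giving $Tf(y)=0$. Since $X$ is complete, a subsequence therefore converges to some $x$ with $f(x)\ne0$. By $(*)$,
$$g=0\text{ near }x\quad\Longrightarrow\quad Tg(y)=0.\tag{3}$$

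At most one point $x$ satisfies (3). Indeed, given two distinct points, (T2) writes any member of $A$ as the sum of a function vanishing near the first and a function vanishing near the second. So $x$ does not depend on $f$; call it $\pi(y)$.

We have shown that $Tf(y)\ne0$ implies $f(\pi(y))\ne0$. Hence (1) holds with $S_ye=T\hat e(y)$, where $\hat e$ is the constant function with value $e$.

To prove continuity, let $O$ be a neighbourhood of $\pi(y)$ with cutoff $a$, and choose $e$ with $S_ye\ne0$. Then $C(T(ae))$ is a neighbourhood of $y$ that $\pi$ maps into $O$. ∎

## 4. Cases (a), (b) and (c)

**Case (a).** If $(k,U)$ were a defect, every $h$ with $C(h)\subset U$ would be disjoint from $k$, which is false. So $T$ has the form (1). By symmetry, $T^{-1}g(x)=R_x\,g(\varphi(x))$ with $\varphi$ continuous. Then
$$f(x)=R_xS_{\varphi(x)}f(\pi(\varphi(x)))\qquad(f\in A).$$
Testing on cutoffs and constants gives $\pi\circ\varphi=\mathrm{id}$ and $R_xS_{\varphi(x)}=\mathrm{id}$. The symmetric identities finish the proof. ∎

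For the other cases we suppose that $(k,U)$ is a defect and seek a contradiction. After shrinking $U$, we may assume that $k$ is bounded on $U$. Let $\mathcal A(U)$ be the space of bounded $a\in A_0$ with $C(a)\subset U$. The map
$$D:\mathcal A(U)\to B,\qquad Da=T(ak),$$
is real-linear and injective. If $a$ equals a constant $c$ along $y$, then $Da(y)=c\,Tk(y)$ by (2). But $Da\perp Tk$. Hence
$$a\text{ is constant along }y\quad\Longrightarrow\quad Da(y)=0.\tag{4}$$

For $a\in\mathcal A(U)$ and a Borel set $O\subset\mathbb R$, put $a_O(x)=\int_0^{a(x)}1_O(s)\,ds$. Then $a_O\in\mathcal A(U)$, $a_{\mathbb R}=a$ and $a_\emptyset=0$. By (4),
$$O\text{ and }O'\text{ coincide near }a^*(y)\quad\Longrightarrow\quad Da_O(y)=Da_{O'}(y).\tag{5}$$

**Case (b).** We use a Cantor-type function, a device familiar from [AK1]. Choose $u\in\mathcal A(U)$ taking the value $1$, and let $(y_n)$ be dense in $Y$. Let $O$ be the complement of an open set of measure less than $1$ that contains every $u^*(y_n)$. Then $u_O\ne0$. By (5), $Du_O(y_n)=0$ for all $n$, so $Du_O=0$. This contradicts injectivity. ∎

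**Case (c).** Choose a nonzero $u\in A_0$ with $C(u)\subset U$ and $\omega_u=o(\sigma)$, where $\sigma\in\Sigma$ is positive on $(0,\infty)$. Replacing $u$ by $\min(c|u|,1)$ for large $c$, we may assume that $0\le u\le1$ and that $u$ takes the value $1$.

Put $I_n=[4^{-n},2\cdot4^{-n}]$ for $n\ge1$. Since $u_{I_n}\ne0$, there is $y_n$ with $Du_{I_n}(y_n)\ne0$. By (5), $t_n=u^*(y_n)$ lies in $I_n$. Let $w$ be a growth bound for $B$, and choose $M_n>0$ with
$$M_n\|Du_{I_n}(y_n)\|\ge n\,w(y_n).$$
For $\delta_n>0$ put $b_n=u_{I_n\cap[t_n-\delta_n,t_n+\delta_n]}$. Then
$$Db_n(y_n)=Du_{I_n}(y_n),\qquad 0\le b_n\le2\delta_n,\qquad\omega_{b_n}\le\min(\omega_u,2\delta_n).$$
Choose $s_n>0$ with $M_n\omega_u\le2^{-n}\sigma$ on $[0,s_n]$. Then choose $\delta_n$ with $2M_n\delta_n\le2^{-n}\min(1,\sigma(s_n))$. This gives $M_nb_n\le2^{-n}$ and $M_n\omega_{b_n}\le2^{-n}\sigma$, so $b=\sum M_nb_n\in\mathcal A(U)$.

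The point $t_n$ has positive distance from $\bigcup_{j\ne n}I_j$, so $b-M_nb_n$ is constant along $y_n$. By (4), $\|Db(y_n)\|\ge n\,w(y_n)$ for every $n$. This contradicts $Db\in B$. ∎

## 5. Case (d): real-valued functions

Now $A=A_0$. We show that a defect produces open subsets of $Y$ on which every $v^*$ is constant. On such sets we find small functions whose preimages oscillate strongly. Summing them gives a member of $B$ whose preimage is not uniformly continuous.

For $W\subset Y$, let
$$L(W)=\{h\in A:C(Th)\subset W\}.$$
Since $Th_+\perp Th_-$, we have $\|T|h|(y)\|=\|Th(y)\|$ for all $y$. So $L(W)$ is a vector sublattice of $A$. We will use the following observation.

**(L)** *If $\dim L(W)\ge2$, then $L(W)$ contains two disjoint, nonzero, nonnegative functions. This applies whenever $W$ is open and has at least two points.*

Indeed, take linearly independent $f,g\ge0$ in $L(W)$. The ratio $f/g:C(f)\cup C(g)\to[0,\infty]$ is not constant, so $f-cg$ changes sign for some $c>0$. Take its positive and negative parts.

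A *plateau* is a nonempty open set $P\subset Y$ without isolated points on which $v^*$ is constant for every $v\in A$. Denote this constant by $v(P)$. Nonempty open subsets of plateaus are plateaus. We say that $P$ lies *over* $Z\subset X$ if $Z\in\mathcal U_y$ for all $y\in P$.

**Lemma 4.** *If $(k,U)$ is a defect, there is a plateau over $U$.*

*Proof.* Shrink $U$ and define $D$ as in Section 4. Choose $\chi\in\mathcal A(U)$ equal to $1$ on a nonempty open set $U_0$. The set
$$V=\bigcup\{C(Da):a\in\mathcal A(U_0)\}$$
is nonempty and open, and $U_0\in\mathcal U_y$ for every $y\in V$.

*Step 1. For bounded $v\in A$, the function $v^*$ is locally constant on $V$.*

First let $a\in\mathcal A(U)$ and $Da(y)\ne0$. Suppose that $y_n\to y$ and $t_n=a^*(y_n)$ differs from $t=a^*(y)$ for all $n$. If $O$ is an open interval about $t$, then $Da_O(y)\ne0$ by (5). Hence $Da_O(y_n)\ne0$ for large $n$, which forces $t_n\in\overline O$. Thus $t_n\to t$.

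Since $t_n\ne t$, there is an open set $O$ with $t_n\in O$ for infinitely many $n$ and $t_n\notin\overline O$ for infinitely many $n$. By (5), $Da_O(y_n)$ equals $Da(y_n)$ for the former and $0$ for the latter. Continuity gives $Da(y)=0$, a contradiction. So $a^*$ is constant near $y$.

Now let $v$ be bounded and $y\in V$. Choose $a$ with $Da(y)\neq0$, and a scalar $c$ with $D(\chi v+ca)(y)\ne0$. On $V$ we have $v^*=(\chi v+ca)^*-ca^*$, and both terms are constant near $y$.

*Step 2. Each $y\in V$ has a neighbourhood on which every $v^*$, $v\in A$, is constant.*

Otherwise there are $y_n\to y$ and $v_n\in A$ with $v_n^*(y_n)\ne v_n^*(y)$. After composing with Lipschitz functions, we may assume $0\le v_n\le1$ and $v_n^*(y)=0<v_n^*(y_n)$. Write $\omega_{v_n}\le K_n(\sigma_n\wedge1)$ with $K_n\ge1$ and $\sigma_n\in\Sigma$. The series $v=\sum2^{-n}K_n^{-1}v_n$ converges uniformly, and $v\in A$ by (MS2). Then $v^*(y)=0<v^*(y_n)$ for all $n$, contrary to Step 1.

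*Step 3. The isolated points are not dense in $V$.*

Suppose they are. For isolated $z$, the space $L(\{z\})$ is nonzero and contains no two disjoint nonzero functions. By (L), it is spanned by one function $f_z$. For distinct isolated $z,z'$, (L) gives two disjoint nonzero members of $L(\{z,z'\})$. Their images are disjoint and nonzero, so they are multiples of $f_z$ and $f_{z'}$. Thus $f_z\perp f_{z'}$.

Fix an isolated $y\in V$. The open set $U'=U_0\cap C(f_y)$ belongs to $\mathcal U_y$, so it is nonempty. Let $a\in\mathcal A(U')$. For every isolated $z\ne y$ we have $ak\perp f_z$, hence $Da(z)=0$. So $C(Da)\setminus\{y\}$ is an open subset of $V$ with no isolated point, and is therefore empty. Thus $ak\in L(\{y\})$.

It follows that $\mathcal A(U')$ is one-dimensional, so $U'=\{x\}$ for an isolated point $x$. But $1_{\{x\}}\in\mathcal A(U)$ is constant along every point of $Y$. By (4), $D1_{\{x\}}=0$, contradicting injectivity.

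By Step 3, $V$ has a nonempty open subset without isolated points. By Step 2, this subset contains a plateau. ∎

**Lemma 5.** *Let $P$ be a plateau and let $W\subset Y$ be nonempty and open.*

1. *$h(P)=0$ for every $h\in L(P)$.*
2. *If $f\in L(P)$ and $U$ is a nonempty open set with $\inf_Uf>0$, there is a plateau over $U$.*
3. *There is a nonempty open $W'\subset W$ such that $h(P)=0$ for every $h\in L(W')$.*

*Proof.* Let $f\in L(P)$ and $k\in L(W)$ be nonnegative, with $f(P)=0<k(P)$. For $\varepsilon>0$, the function $(f-\varepsilon k)_+$ lies in $L(P\cup W)$ and vanishes along every point of $P$. Hence
$$(f-\varepsilon k)_+\in L(W\setminus P).\tag{6}$$
Now use (L) to fix disjoint, nonzero, nonnegative $f,f'\in L(P)$.

(1) One of them, say $f$, has $f(P)=0$. If $h\in L(P)$ and $h(P)\ne0$, apply (6) with $W=P$ and $k=|h|$. It gives $f\le\varepsilon k$ for all $\varepsilon>0$, which is absurd.

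(2) If $C(h)\subset U$ and $Th(y)\ne0$, then $U\in\mathcal U_y$, so $f^*(y)>0$. By part 1, $y\notin P$, and so $Tf(y)=0$. Thus $(f,U)$ is a defect, and Lemma 4 applies.

(3) If $W'=W$ does not work, there is a nonnegative $k\in L(W)$ with $k(P)>0$. For small $\varepsilon$, the function $e=(f-\varepsilon k)_+$ is nonzero, and it lies in $L(W)$ by (6). Put $W'=C(Te)$.

If this $W'$ does not work either, the same construction with $f'$ gives a nonzero $e'\in L(W')$ with $0\le e'\le f'$. Then $e\perp e'$, although $\emptyset\ne C(Te')\subset C(Te)$. This is impossible since $T$ is separating. ∎

**Lemma 6.** *Let $W$ be a plateau and let $\delta,\eta>0$. There are $q\in L(W)$, $\sigma\in\Sigma'$, a set $Z\subset X$ of diameter less than $\delta$ on which $q$ is bounded, and plateaus $P_1,P_2$ over $Z$, such that*
$$|q(P_1)-q(P_2)|\ge3,\qquad\|Tq\|_\infty\le\eta,\qquad\omega_{Tq}\le\eta(\sigma\wedge1).$$

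*Proof.* Choose a nonzero $k\in L(W)$ with $Tk$ bounded, and replace $k$ by $|k|$. By Lemma 5(2), there is a plateau $P$ with $k(P)>0$. Choose a nonzero $f\ge0$ in $L(P)$. By Lemma 5(1), $f(P)=0$.

*Step 1. Choice of $Z,P_1,P_2$.*

Fix $0<c<\sup f$. Suppose that $\{f>c\}$ has positive distance from its complement. By normality,
$$h=f1_{\{f>c\}}=(f-c)_++c1_{\{f>c\}}$$
is then a nonzero member of $A$. It vanishes along each point of $P$. Along any other point $y$ it equals $f$ or $0$, and $Tf(y)=0$. So $Th=0$ by (2), a contradiction.

Hence there are arbitrarily close points $x_1,x_2$ with $f(x_1)>c\ge f(x_2)$. By uniform continuity, we may arrange that $d(x_1,x_2)<\delta$ and $f(x_2)>0$. Take open balls $U_j$ about $x_j$ so small that $Z=U_1\cup U_2$ has diameter less than $\delta$, both $f$ and $k$ are bounded on $Z$, $\inf_Zf>0$, and $f(U_1)$ and $f(U_2)$ are at positive distance. Lemma 5(2) gives plateaus $P_j$ over $U_j$. They satisfy $f(P_1)\ne f(P_2)$.

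*Step 2. Truncations of $f$ with disjoint images.*

For $i\ge0$ put
$$f_i=(f-2^{-i}k)_+,\qquad Y_i=\{y:f>2^{-i}k\text{ along }y\}.$$
The sets $Y_i$ increase. They miss $P$, so $Tf$ vanishes on them. By (2), $Tf_i=-2^{-i}1_{Y_i}Tk$. For $i\ge1$ put
$$m_i=f_i-\tfrac12f_{i-1},\qquad g_i=-Tm_i=2^{-i}1_{Y_i\setminus Y_{i-1}}Tk.$$
Then $m_i\in L(W)$, and the $g_i$ are pairwise disjoint. Also $m_i=0$ where $f\le2^{-i}k$, and $m_i=f/2$ where $f\ge2^{1-i}k$.

*Step 3. Infinitely many $g_i$ have a common modulus.*

For even $i\ge2$, put $h_i=m_i-m_{i-1}$. Then
$$C(h_i)\subset\{2^{-i}k<f<2^{2-i}k\},\qquad\omega_{h_i}\le3(\omega_f+\omega_k).$$
These functions are pairwise disjoint. By (T3), $H_J=\sum_{i\in J}h_i$ is in $A$ for every set $J$ of positive even integers.

There is a countable $\Gamma\subset Y$ with $\omega_{g_i|\Gamma}=\omega_{g_i}$ for all $i$. To obtain it, include pairs of points approaching the supremum that defines $\omega_{g_i}(t)$, for each $t$ that is rational or a discontinuity of the monotone function $\omega_{g_i}$. Equality at all other $t$ follows by approximation from below.

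Call $y$ *exceptional* for $J$ if $C(H_J)\in\mathcal U_y$ but $C(h_i)\notin\mathcal U_y$ for all $i\in J$. If $J\cap J'$ is finite, no point is exceptional for both sets, since $C(H_J)\cap C(H_{J'})=\bigcup_{i\in J\cap J'}C(h_i)$. There is an uncountable family of infinite sets of positive even integers with pairwise finite intersections. So some infinite $J$ has no exceptional point in $\Gamma$. Fix such a $J$ and write $H=H_J$.

Along a point $y\in\Gamma$, either $H$ and all its terms vanish, or $H$ equals one term and the others vanish. By (2),
$$TH(y)=\sum_{i\in J}(g_{i-1}-g_i)(y)=\lambda(y)\,Tk(y)\qquad(y\in\Gamma).$$
Here $\lambda=-2^{-i}$ on $Y_i\setminus Y_{i-1}$ and $\lambda=2^{1-i}$ on $Y_{i-1}\setminus Y_{i-2}$ for $i\in J$, and $\lambda=0$ elsewhere.

Let $i\in J$ and $y,z\in\Gamma$. Suppose that $y$ lies in $Y_i\setminus Y_{i-1}$ and $z$ does not. Then $|\lambda(y)-\lambda(z)|\ge2^{-i-1}$ and $|\lambda(z)|\le1$. From
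$$TH(y)-TH(z)=(\lambda(y)-\lambda(z))\,Tk(y)+\lambda(z)\,(Tk(y)-Tk(z))$$
we obtain
$$\|g_i(y)-g_i(z)\|\le2\|TH(y)-TH(z)\|+2\|Tk(y)-Tk(z)\|.$$
This inequality is immediate if both points, or neither, lie in $Y_i\setminus Y_{i-1}$. By the choice of $\Gamma$ and (MS1), there are $K<\infty$ and $\sigma\in\Sigma'$ with $\omega_{g_i}\le K\sigma$ for all $i\in J$.

*Step 4. Choice of $q$.*

For $\varepsilon>0$ and finite $J_0\subset J$, put $q=\varepsilon\sum_{i\in J_0}m_i\in L(W)$. By disjointness and (T3),
$$\|Tq\|_\infty\le\varepsilon\|Tk\|_\infty,\qquad\omega_{Tq}\le2\varepsilon\min(K\sigma,\|Tk\|_\infty).$$
Fix $\varepsilon$ so small that the required bounds on $Tq$ hold for every $J_0$. For all large $i$ we have $m_i=f/2$ on $Z$. If $J_0$ consists of such indices, then $q=\frac12\varepsilon|J_0|f$ on $Z$. Taking $|J_0|$ large gives $|q(P_1)-q(P_2)|\ge3$. ∎

**Proof of Theorem A(d).** Suppose that $T$ has a defect. Lemma 4 gives a plateau $W_1$. We construct plateaus $W_1\supset W_2\supset\cdots$ and functions $q_n\in L(W_n)$.

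Given $W_n$ and $q_1,\dots,q_{n-1}$, choose $0<\delta_n<1/n$ with $\omega_{q_1+\dots+q_{n-1}}(\delta_n)\le1$. Apply Lemma 6 to $W_n$, with $\delta=\delta_n$ and $\eta=2^{-n}$, to obtain $q_n,Z_n,P_{n,1},P_{n,2}$. Two applications of Lemma 5(3) give a plateau $W_{n+1}\subset W_n$ with
$$h(P_{n,1})=h(P_{n,2})=0\qquad(h\in L(W_{n+1})).$$

The series $G=\sum Tq_n$ converges uniformly, and $G\in B$ by (MS2). Put $p=T^{-1}G$, and write
$$p=(q_1+\dots+q_{n-1})+q_n+r_n.$$
Since $Tr_n=\sum_{j>n}Tq_j$, we have $r_n\in L(W_{n+1})$.

The first summand has oscillation at most $1$ on $Z_n$. The limits of $q_n$ at $P_{n,1}$ and $P_{n,2}$ differ by at least $3$, and those of $r_n$ are both $0$. Since both plateaus lie over $Z_n$, the oscillation of $p$ on $Z_n$ is at least $2$. Hence $\omega_p(1/n)\ge2$ for all $n$, contradicting the uniform continuity of $p$.

So $T$ has no defect, and Proposition 3 gives (1). The assertions about $\pi$ and $S_y$ follow from Theorem B, proved next, since $\dim E=1$ forces $m=1$. ∎

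## 6. Proof of Theorem B

Assume (1) and $\dim E<\infty$. Since $T$ is onto, so is each $S_y$, and $\dim F<\infty$. Fix bases of $E$ and $F$. The matrix entries of $y\mapsto S_y$ lie in $\operatorname{Lip}_{\Sigma'}(Y,\mathbb K)$, because $S_ye=T\hat e(y)$.

Members of $B$ take arbitrary values at finitely many points. Hence $(S_{y_1},\dots,S_{y_n}):E\to F^n$ is onto whenever $y_1,\dots,y_n$ are distinct points of one fibre. In particular, $n(x)=|\pi^{-1}(x)|$ satisfies $n(x)\dim F\le\dim E$.

*Step 1. If $\pi(y_j)\to x$, then $(y_j)$ has a convergent subsequence.*

Otherwise, by completeness of $Y$, we may pass to a separated subsequence. We may also assume that $S_{y_j}/\|S_{y_j}\|\to S\ne0$. Choose $e$ with $Se\ne0$. Then $T\hat e(y_j)\neq0$ for large $j$.

Lemma 1, applied in $B$ to $T\hat e$, gives $f\in A$ such that $Tf(y_j)=S_{y_j}e$ infinitely often and $Tf(y_j)=0$ infinitely often. Divide by $\|S_{y_j}\|$ and take limits in (1). We get both $Sf(x)=Se$ and $Sf(x)=0$, a contradiction.

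*Step 2. The map $\pi$ is locally injective.*

Otherwise there are $y_j\ne z_j$, both tending to some $y$, with $\pi(y_j)=\pi(z_j)$. By the joint surjectivity above, $R_j=S_{y_j}-S_{z_j}\neq0$. We may assume that $R_j/\|R_j\|\to R\ne0$. For every $g\in B$,
$$\frac{g(y_j)-g(z_j)}{\|R_j\|}\longrightarrow R\big(T^{-1}g(\pi(y))\big).\tag{7}$$
The limit is nonzero for some $g$. Composing that $g$ with a real-linear functional gives $p\in\operatorname{Lip}_{\Sigma'}(Y,\mathbb R)$ with $(p(y_j)-p(z_j))/\|R_j\|\to1$.

For large $j$, the intervals $I_j=[p(z_j),p(y_j)]$ have positive lengths tending to $0$. Pass to a subsequence with $\sum_{l>j}|I_l|\le|I_j|/4$. Let $\alpha$ be a primitive of the function equal to $(-1)^j$ on $I_j\setminus\bigcup_{l>j}I_l$ and to $0$ elsewhere. Then $\alpha$ is Lipschitz. Its mean slope on $I_j$ is at least $1/2$ for even $j$ and at most $-1/2$ for odd $j$. This contradicts (7) for $g=(\alpha\circ p)v$, where $0\neq v\in F$.

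*Step 3. Local sheets.*

Fix $x$ and put $n=n(x)$, possibly $0$. Choose disjoint open neighbourhoods $V_1,\dots,V_n$ of the points of $\pi^{-1}(x)$, with $\pi$ injective on each. By Step 1, $x$ has an open neighbourhood $O$ with $\pi^{-1}(O)\subset\bigcup V_i$. So $n(\cdot)\le n$ on $O$.

Suppose that $n(\cdot)=n$ on $O$. Then $\pi$ maps each $V_i\cap\pi^{-1}(O)$ bijectively onto $O$. Its inverse $s_i$ is continuous. Indeed, let $x_j\to x'$ in $O$. By Step 1, each subsequence of $(s_i(x_j))$ has a cluster point. That point lies in $\overline{V_i}\cap\pi^{-1}(x')=\{s_i(x')\}$.

To prove the covering assertion, it therefore suffices to show that the open set
$$\Omega=\{x:n(x)\dim F<\dim E\}$$
is empty. Suppose not. Choose $x\in\Omega$ with $n(x)$ minimal, and take $O\subset\Omega$. Then $n(\cdot)=n$ on $O$. The maps
$$\mathbf S(x')=(S_{s_1(x')},\dots,S_{s_n(x')}):E\to F^n\qquad(x'\in O)$$
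are onto and have nonzero kernels. Also $n\ge1$, since otherwise $T$ would annihilate every $f$ with $C(f)\subset O$.

*Step 4. If $\psi\in\operatorname{Lip}_{\Sigma'}(Y,\mathbb K)$ and $O'\subset O$ is nonempty and open, then $\psi\circ s_i$ is regular on a nonempty open subset of $O'$.*

After multiplying $\psi$ by a cutoff at a point of $s_i(O')$ and shrinking $O'$, we may assume that $\psi\,T\hat e\in B$ for all $e\in E$. Define $M(x)e=T^{-1}(\psi\,T\hat e)(x)$. The matrix $M$ has entries in $\operatorname{Lip}_\Sigma(X,\mathbb K)$, and by (1),
$$S_yM(\pi(y))=\psi(y)S_y.$$
Since $S_y\ne0$, the continuous function $\lambda=\psi\circ s_i$ satisfies $p_x(\lambda(x))=0$ on $O'$, where $p_x$ is the characteristic polynomial of $M(x)$.

Let $j$ be the least integer such that $p_x^{(j)}(\lambda(x))$ is not identically zero on $O'$. Then $1\le j\le\dim E$. At some $x_1\in O'$, the number $\lambda(x_1)$ is a simple root of $p_{x_1}^{(j-1)}$. By the implicit function theorem and continuity, near $x_1$ the function $\lambda$ is a smooth function of the entries of $M$. So it is regular near $x_1$.

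*Step 5. Conclusion.*

Applying Step 4 successively to the finitely many entries, we find a nonempty open subset of $O$ on which $\mathbf S$ is regular. The orthogonal projection onto $\ker\mathbf S$ is
$$\Pi=I-\mathbf S^*(\mathbf S\mathbf S^*)^{-1}\mathbf S,$$
a smooth function of $\mathbf S$. So $\Pi$ is regular on a nonempty open set $O''\subset O$.

Choose $x_1\in O''$, a nonzero $e\in\ker\mathbf S(x_1)$, and a cutoff $a$ at $x_1$ with $C(a)\subset O''$. By (T2), $f=a\,\Pi e$ is a nonzero member of $A$. By (1), $Tf=0$. This contradicts injectivity.

Thus $n(x)=\dim E/\dim F=m$ for all $x$. Step 3 shows that $\pi$ is an $m$-sheeted covering, and the surjections $E\to F^m$ are isomorphisms by dimension. If $m=1$, then $\pi$ is bijective and $C(Tf)=\pi^{-1}(C(f))$, so $T$ is biseparating. Conversely, if $T$ is biseparating, then $m=1$ by Theorem A(a). ∎

## 7. Proof of Theorem D

Let $I=[0,1]$ and $A=\operatorname{Lip}(I,E)$, with its usual norm. The target $B=\operatorname{Lip}(Y,E)$ is $\ell^\infty(I,E)$, which is isomorphic to $E$. Subscripts $\lambda\in\Lambda$ denote coordinates.

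**Differentiation and integration.** Fix a free ultrafilter $\mathcal V$ on $\mathbb N$. For each $t\in I$, fix a sequence $t_n\to t$ in $I\setminus\{t\}$. Define a bounded operator $\Delta:A\to B$ by
$$(\Delta f)(t)_\lambda=\lim_{\mathcal V}\frac{f_\lambda(t_n)-f_\lambda(t)}{t_n-t}.$$
By Hahn–Banach, the Lebesgue integral extends from the bounded Lebesgue measurable functions to a norm-one functional $\mu$ on $\ell^\infty(I)$. Since $\mu(1)=1$, it is positive. Hence
$$(Qg)(t)_\lambda=\mu(1_{[0,t)}\,g_\lambda)$$
defines a bounded operator $Q:B\to A$ with $Qg(0)=0$. Each $(\Delta f)_\lambda$ equals $f_\lambda'$ almost everywhere, so
$$Q\Delta f=f-f(0).$$
Thus $Q\Delta Q=Q$, and $\Delta Q$ is a bounded projection of $B$ with kernel $N=\ker Q$.

**The kernel is isomorphic to $E$.** We have just seen that $N$ is complemented in $B\cong E$. The functions vanishing off $\{0\}$ form a complemented copy of $E$ in $N$. Since $Q$ acts identically in each coordinate, splitting $\Lambda$ into two copies of itself gives $N\cong N\oplus N$ and $E\cong E\oplus E$.

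By Pełczyński's decomposition method [P], two Banach spaces are isomorphic if each is isomorphic to its own square and to a complemented subspace of the other. Fix an isomorphism $R:E\to N$.

**The operator.** For bounded $f:I\to E$, put
$$Jf(t)=\big(R(f(t))\big)(t).$$
Then $\|Jf\|_\infty\le\|R\|\,\|f\|_\infty$. The space $N$ is closed. It is invariant under multiplication by indicators of intervals, since $\mu$ annihilates functions with finite support. Hence $Jf\in N$ for step functions $f$, and by uniform approximation for all $f\in A$. Define the bounded operator
$$T=\Delta+J:A\to B.$$
It satisfies $QTf=f-f(0)$ and $T\hat e=Re$.

*$T$ is injective.* If $Tf=0$, then $f$ is a constant $\hat e$ with $Re=0$. So $f=0$.

*$T$ is onto.* For $g\in B$ we have $Q(g-TQg)=0$. So $g-TQg=Re$ for some $e$, and $g=T(Qg+\hat e)$.

*$T$ is separating.* Let $f\perp g$ and $t\in I$. If $f(t)\ne0$, then $g$ vanishes near $t$, so $Tg(t)=0$. The case $g(t)\ne0$ is symmetric. If $f(t)=g(t)=0$, then one of the two functions vanishes at $t_n$ for all $n$ in a set of $\mathcal V$. Its image vanishes at $t$.

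*Formula (1) fails at every $t$.* Given $x\in I$ and $e\ne0$, choose $f\in A$ with $f(x)=0$ and $f(s)=(s-t)e$ for $s$ near $t$. This is possible whether or not $x=t$. Then $Tf(t)=e\ne0$. So $Tf(t)$ is not a linear function of $f(x)$ for any $x$. ∎
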